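# Admissible presentations of monoidal model categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric monoidal model category has a combinatorial admissible replacement if and only if its underlying ∞-category is presentable. No enrichment, cofibrant generation, local presentability or strong unit axiom is needed, and the replacement is a single strong symmetric monoidal Quillen equivalence. We also obtain a simplicial replacement in which every object is cofibrant, for symmetric and non-symmetric products. Finally, any two models of the same presentably symmetric monoidal ∞-category are joined by one span of monoidal Quillen equivalences with admissible apex.

## 1. Introduction

### Conventions

Model categories are locally small and bicomplete. Factorizations need not be functorial. We write $\gamma\colon M\to M_\infty$ for the ∞-categorical localization.

A *monoidal model category* is biclosed and satisfies the pushout-product axiom and Hovey's unit axiom [Ho]: for a cofibrant replacement $q\colon Q\to\mathbf 1$, the maps $q\otimes X$ and $X\otimes q$ are weak equivalences for *cofibrant* $X$. A *monoidal left Quillen functor* is a strong monoidal left Quillen functor that sends $q$ to a weak equivalence. Between symmetric monoidal categories it is required to be symmetric. Arrows denote left adjoints.

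We call a monoidal model category *simplicial* if it is a simplicial model category whose tensoring has the form $T(U)\otimes X$. Here $T\colon\mathrm{sSet}\to M$ is colimit-preserving and strong symmetric monoidal (central, in the non-symmetric case).

A symmetric monoidal model category is *admissible* if, for every colored symmetric operad in it, the algebras have a model structure with the underlying weak equivalences and fibrations. It *has rectification* if moreover every entrywise weak equivalence of operads with the same colors induces a Quillen equivalence on algebras.

### Previous results

* Nikolaus and Sagave [NS] showed that every presentably symmetric monoidal ∞-category has some model in which simplicial operads are admissible and can be rectified. They did not compare it with a given model.
* Bayındır and Chorny [BC], using Pavlov and Scholbach [PS2], joined every *combinatorial simplicial* symmetric monoidal model category to an admissible one with rectification, by a zigzag of monoidal Quillen equivalences.
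* Arakawa [A2] proved that combinatorial symmetric monoidal model categories, localized at the Quillen equivalences, form the ∞-category of presentably symmetric monoidal ∞-categories. As he notes, this removes the simplicial hypothesis from [BC]. It also solves the combinatorial symmetric case of Hovey's tenth problem, which asks whether every monoidal model category is monoidally Quillen equivalent to a simplicial one. He proves a non-symmetric analogue for semi-model categories.

The best previous admissible replacement theorem thus gives a zigzag. It assumes that $M$ is combinatorial and that $q\otimes X$ is a weak equivalence for *every* $X$.

### New results

**Theorem A.** *For a symmetric monoidal model category $M$, the following are equivalent.*

1. *$M_\infty$ is presentable.*
2. *There is a monoidal Quillen equivalence $R\colon N\to M$, where $N$ is combinatorial, admissible and has rectification.*
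3. *$M$ is joined to a combinatorial model category by a zigzag of Quillen equivalences, not necessarily monoidal.*

*In this case there are monoidal Quillen equivalences*
$$M\xleftarrow{\ R\ }N\longrightarrow N_\Delta\longrightarrow E. \tag{1}$$
*Each of $N,N_\Delta,E$ is a left proper combinatorial model structure on a presheaf category, in which tensoring with a cofibrant object preserves all weak equivalences. The category $N_\Delta$ is simplicial, admissible and has rectification. The category $E$ is simplicial and its cofibrations are the monomorphisms.*

The hypothesis is therefore the weakest possible for a combinatorial replacement. It covers the usual models built from compactly generated spaces, and every stable model category with a set of compact generators. Even for combinatorial $M$, the theorem weakens the unit axiom, replaces the zigzag by one functor, and supplies a monoidal model with all objects cofibrant.

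**Theorem B.** *Let $M$ be a monoidal model category, not necessarily symmetric, with $M_\infty$ presentable. There are monoidal Quillen equivalences $M\leftarrow N\to E$, where $N$ and $E$ are left proper and combinatorial, $E$ is simplicial, and the cofibrations of $E$ are the monomorphisms. Algebras in $E$ over any non-symmetric simplicial operad have the transferred model structure.*

Theorems A and B solve Hovey's problem whenever $M_\infty$ is presentable. We do not settle the non-presentable case.

**Theorem C.** *Let $M,M'$ be symmetric monoidal model categories with $M_\infty$ presentable. Let $\Phi\colon M_\infty\to M'_\infty$ be symmetric monoidal and colimit-preserving. Then $R\colon N\to M$ in Theorem A can be chosen together with a monoidal left Quillen functor $R'\colon N\to M'$ such that $\mathbb LR'\simeq\Phi\circ\mathbb LR$ as symmetric monoidal functors. In particular, if $\Phi$ is an equivalence, then $M\leftarrow N\to M'$ is a span of monoidal Quillen equivalences.*

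This removes both "combinatorial" and "simplicial" from the Morita theorem of [BC].

**Corollary D.** *Let $M$ be any stable symmetric monoidal model category whose unit is a compact generator. There are a commutative symmetric ring spectrum $A$ and monoidal Quillen equivalences $M\leftarrow N\to A\text{-}\mathrm{Mod}$.*

Section 8 shows that in general $R$ cannot be reversed, and that its source can be required neither to be simplicial nor to have cofibrant unit.

### Method

Like [BC] and [A2], we follow Dugger's idea of presentations [D]. We use presheaves on a category of *words*, whose letters are objects of $M$ and blanks. This combines three devices:

* The object letters form a monoidal envelope. It makes Day convolution flat, as for right modules over an operad [F].
* The blanks make symmetric group actions free, as in J. Smith's positive model structures (see [SS, PS2]).
* Each blank has its own simplicial direction, as in the multisemisimplicial spectra of [LM]. This makes realization strong monoidal without any enrichment.

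## 2. A small dense monoidal category

Large ∞-categories are handled in a larger universe. We use the following standard facts [C, Chapter 7].

The ∞-category $M_\infty$ is locally small and cocomplete. It is also the localization of the subcategory $M^c$ of cofibrant objects. The functor $\gamma$ inverts exactly the weak equivalences. On $M^c$ it preserves coproducts, pushouts along cofibrations, and colimits of sequences of cofibrations. A left Quillen functor induces a left adjoint, which is an equivalence exactly when the functor is a Quillen equivalence. If $M$ is combinatorial, $M_\infty$ is presentable [HA, 1.3.4.22].

This already proves (2)⇒(3)⇒(1) in Theorem A.

As in [A2], let $M^\flat\subset M$ be the full monoidal subcategory of objects that are cofibrant or isomorphic to $\mathbf 1$. On $M^\flat$, the maps $Q\otimes X\to X$ and $X\otimes Q\to X$ are natural cofibrant replacements. By Ken Brown's lemma and two-out-of-three, $\otimes$ preserves weak equivalences in $M^\flat$. The localization of $M^\flat$ is $M_\infty$.

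Hence $M_\infty$ is (symmetric) monoidal, and so is $\gamma\colon M^\flat\to M_\infty$ [HA, 4.1.7.4]. The tensor product of $M_\infty$ preserves colimits in each variable.

For a small ∞-category $\mathcal A$, let $P(\mathcal A)$ denote presheaves of spaces. A functor $g\colon\mathcal A\to\mathcal C$ to a cocomplete, locally small ∞-category extends to a left adjoint $g_!\colon P(\mathcal A)\to\mathcal C$. Call $g$ *dense* if the right adjoint of $g_!$ is fully faithful. Precomposition with a localization preserves density, because restriction along a localization is fully faithful on presheaves.

**Lemma 1.** *Let $\ell\colon\mathcal P\to\mathcal C$ be a localization, where $\mathcal P$ is a locally small monoidal ∞-category and $\mathcal C$ is presentable. Then $\ell$ is dense on some small full monoidal subcategory of $\mathcal P$.*

*Proof.* For a small full subcategory $\mathcal Q$, let $L\mathcal Q$ be its localization at the maps inverted by $\ell$. Localization and mapping spaces commute with filtered colimits. Thus, for $z\colon\ell x\to\ell y$, the fibers
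$$\operatorname{fib}_z\big(\operatorname{Map}_{L\mathcal Q}(x,y)\to\operatorname{Map}_{\mathcal C}(\ell x,\ell y)\big)$$
have contractible colimit over all $\mathcal Q\ni x,y$.

Fix $\mathcal Q$. Up to homotopy there is only a set of triples $(x,y,z)$ with $x,y\in\mathcal Q$, and only a set of maps from spheres to their fibers. So there is a small $\mathcal Q'\supset\mathcal Q$ in which all these fibers become nonempty and all these maps become null. Enlarge $\mathcal Q'$ to contain the tensor products of objects of $\mathcal Q$.

Choose $\kappa$ such that $\mathcal C$ is $\kappa$-accessible. Start with the unit and one lift of each $\kappa$-compact object, up to equivalence. Iterate $\mathcal Q\mapsto\mathcal Q'$ countably many times. The union $\mathcal P_0$ is monoidal and all its fibers are contractible, so $L\mathcal P_0\to\mathcal C$ is fully faithful. Its image contains the dense subcategory of $\kappa$-compact objects. It is therefore dense, by transitivity of Kan extensions [HTT, 4.3.2.8]. ∎

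## 3. Words and presheaves

We treat the symmetric case and the non-symmetric, or *planar*, case together. In the symmetric case all monoidal categories and functors are symmetric.

Fix a presentable monoidal ∞-category $\mathcal C$ whose product preserves colimits in each variable. Fix also a small ordinary monoidal category $\mathcal A$ and a dense monoidal functor $g\colon\mathcal A\to\mathcal C$.

### The category of words

A *word* $d$ is a finite sequence whose letters are objects of $\mathcal A$ or the blank symbol $\circ$. Let $S(d)$ be the set of positions of its object letters, and $K(d)$ the set of positions of its blanks. Call $d$ *positive* if $K(d)\neq\emptyset$.

A morphism $e\to d$ consists of:

* a function $\varphi\colon S(e)\to S(d)$;
* a map $\bigotimes_{\varphi(s)=t}e_s\to d_t$ in $\mathcal A$ for every $t\in S(d)$;
* an injection $u\colon K(d)\to K(e)$.

In the planar case we require that $\varphi$ and $u$ preserve order, and that
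$$s<u(k)\iff\varphi(s)<k\qquad(s\in S(e),\ k\in K(d)).\tag{2}$$

Composition uses the coherence isomorphisms of $\mathcal A$. Words form a small category $\mathcal D$, which is monoidal under concatenation. Let $\mathcal D_0$ be the full subcategory of words without blanks.

Deleting blanks gives a strong monoidal functor $\pi\colon\mathcal D\to\mathcal D_0$. Tensoring the object letters gives a strong monoidal functor $\tau\colon\mathcal D\to\mathcal A$. Both $\tau$ and $\tau|_{\mathcal D_0}$ have a fully faithful right adjoint, given by one-letter words, so both are localizations. Hence $G=g\tau$ and $G|_{\mathcal D_0}$ are dense.

Write $\circledast$ for Day convolution on $P(\mathcal D)$. There is a natural equivalence
$$G_!(X\circledast Y)\simeq G_!X\otimes G_!Y,$$
since both sides preserve colimits in each variable and agree naturally on representables.

**Lemma 2.** *For words $d,e$, there is a set of subwords $e_x$ of $e$, indexed by elements $x$, and a bijection natural in $d'$,*
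$$\mathcal D(e,dd')\cong\coprod_x\mathcal D(e_x,d').$$
*The same holds for $\mathcal D(e,d'd)$.*

*Proof.* The index $x$ records the part of a morphism that concerns $d$. It consists of a subset $S'\subset S(e)$, a function $\varphi\colon S'\to S(d)$, the maps to the letters $d_t$, and an injection $u_x\colon K(d)\to K(e)$.

In the symmetric case, obtain $e_x$ by deleting $S'\cup\operatorname{im}u_x$ from $e$.

In the planar case, require that $S'$ is an initial segment of $S(e)$ and that $\varphi,u_x$ preserve order. Require also that $s<u_x(k)$ holds exactly when $s\in S'$ and $\varphi(s)<k$. Let $e_x$ be the part of $e$ to the right of all of $S'\cup\operatorname{im}u_x$.

In both cases the remaining data of a morphism $e\to dd'$ are exactly a morphism $e_x\to d'$. The second statement is the mirror image of the first. ∎

**Lemma 3.** *A map in $P(\mathcal D)$ that is an equivalence at every positive word is inverted by $G_!$.*

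*Proof.* Let $y$ be the Yoneda embedding. The functor $-\circledast y(\circ)$ has right adjoint $(\operatorname{sh}X)(d)=X(d\,\circ)$. The map from $\circ$ to the empty word induces a map $X\circledast y(\circ)\to X$. By adjunction it factors naturally as
$$X\circledast y(\circ)\to(\operatorname{sh}X)\circledast y(\circ)\to X.$$
The functor $G$ inverts the map from $\circ$ to the empty word. Hence $G_!X$ is a natural retract of $G_!\operatorname{sh}X$. The given map is inverted by $\operatorname{sh}$, and so by $G_!$. ∎

### Three presheaf categories

Let $\mathcal S$ have as objects the pairs $(d,n)$, where $d$ is a word and $n\in\mathbb N^{K(d)}$. A morphism $(e,m)\to(d,n)$ is a morphism $e\to d$ together with maps $[m_{u(k)}]\to[n_k]$ in $\Delta$, for $k\in K(d)$. Concatenation makes $\mathcal S$ monoidal. Put
$$N=\operatorname{Fun}(\mathcal S^{op},\mathrm{Set}),\qquad N_\Delta=\operatorname{Fun}(\mathcal D^{op},\mathrm{sSet}),\qquad E=\operatorname{Fun}(\mathcal D_0^{op},\mathrm{sSet}),$$
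each with Day convolution. We write $h$ for representables, and $\mathcal N$ for any one of these three categories.

For $X\in N$, the value $X(d)$ is a multisimplicial set, that is, a presheaf on $\Delta^{K(d)}$. In the other two categories it is a simplicial set. In each case let $F_d$ be left adjoint to $X\mapsto X(d)$. In $N$ we have
$$F_dU\otimes F_{d'}U'\cong F_{dd'}(U\boxtimes U'),\qquad (F_dU\otimes X)(e)\cong\coprod_x u_x^*U\times v_x^*X(e_x).\tag{3}$$
Here $\boxtimes$ is the external product and $v_x\colon K(e_x)\to K(e)$ is the inclusion. For an injection $u$, we write $(u^*U)_m=U_{m\circ u}$.

For representable arguments, (3) follows from the definitions and Lemma 2. The general case follows because both sides preserve colimits in each argument. The same formulas hold in $N_\Delta$ and $E$, with $\times$ in place of $\boxtimes$ and without $u_x^*,v_x^*$.

In $E$ the same argument gives
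$$(X\otimes Y)(e)\cong\coprod X(e')\times Y(e'').\tag{4}$$
The sum is over decompositions of $e$ into complementary subwords. In the planar case $e'$ must be an initial segment.

Taking diagonals of multisimplicial sets defines a functor $\delta\colon N\to N_\Delta$. It preserves limits and colimits, and $\delta F_dU\cong F_d(\operatorname{diag}U)$. On representables it is the strong monoidal functor
$$(d,n)\longmapsto h_d\times\prod_k\Delta^{n_k}.$$
So $\delta$ is strong monoidal, by the universal property of Day convolution. On $N_\Delta$ and $E$, let $\delta$ denote the identity.

For $X\in\mathcal N$, let $\widetilde X$ be the presheaf of spaces represented by $\delta X$. Define
$$\Lambda\colon\mathcal N\to\mathcal C,\qquad\Lambda X=G_!\widetilde X,$$
using $G|_{\mathcal D_0}$ in the case of $E$. The following colimits of simplicial sets are homotopy colimits, so:

$(*)$ *The functors $X\mapsto\widetilde X$ and $\Lambda$ preserve coproducts, filtered colimits, and pushouts along monomorphisms. If a group $H$ acts on $X$ and acts freely on every $\delta X(d)$, then $\Lambda(X/H)\simeq(\Lambda X)_{hH}$.*

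Let $W$ be the class of maps inverted by $\Lambda$. By $(*)$, the monomorphisms in $W$ are closed under pushout and transfinite composition. Also $W$ is closed under filtered colimits and satisfies the gluing lemma for pushouts along monomorphisms.

## 4. The model structures

Let $\Delta[n]$ be the representable multisimplicial set of multidegree $n$. Its boundary inclusion $\partial\Delta[n]\to\Delta[n]$ is the external pushout-product of the maps $\partial\Delta^{n_k}\to\Delta^{n_k}$. By the skeletal filtration, these inclusions generate all monomorphisms of multisimplicial sets.

Define a set $I$ of generating cofibrations as follows.

* In $N$, take the maps $F_d(\partial\Delta[n]\to\Delta[n])$ with $d$ positive.
* In $N_\Delta$, take the maps $F_d(\partial\Delta^n\to\Delta^n)$ with $d$ positive.
* In $E$, take any set generating all monomorphisms.

In each case the domains of $I$ are cofibrant. The functor $\delta$ preserves cofibrations.

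**Lemma 4.**

(a) *Pushout-products of cofibrations are cofibrations. If $i$ is a cofibration and $Y$ is any object, then $i\otimes Y$ and $Y\otimes i$ are monomorphisms.*

(b) *There is a natural map $\Lambda X\otimes\Lambda Y\to\Lambda(X\otimes Y)$. It is an equivalence if one of $X,Y$ is cofibrant or has the form $F_dU$ for an arbitrary word $d$. In particular, tensoring with such an object preserves $W$.*

*Proof.* (a) It suffices to check generating cofibrations, where the claims follow from (3) and (4).

(b) Applying $\delta$, we may work in $N_\Delta$ or $E$. The maps $X(d)\times Y(d')\to(X\otimes Y)(dd')$ induce a natural map
$$\mu\colon\widetilde X\circledast\widetilde Y\to\widetilde{X\otimes Y}.$$
The required map is $G_!\mu$. We show that $\mu$ is an equivalence under the hypothesis on $X$. The other case is its mirror image.

Let $X=F_dU=h_d\times U$. Then $\mu$ is the product of $U$ with the comparison map from the homotopy left Kan extension of $Y$ along $d'\mapsto dd'$ to the strict one. By Lemma 2, the category indexing these Kan extensions at $e$ is a disjoint union of categories with terminal objects. Both extensions therefore have value $\coprod_xY(e_x)$, and $\mu$ is an equivalence.

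By (3), tensoring any projective cofibration with $Y$ gives a monomorphism. So $(*)$ and induction over cells show that $\mu$ is an equivalence for every projectively cofibrant $X$. This covers $N_\Delta$.

In $E$, formula (4) shows that $\otimes$ preserves objectwise weak equivalences. We may therefore replace any $X$ by a projectively cofibrant object. ∎

Part (b) is the reason for using words, since Day convolution on a general monoidal category is not flat. For example, take a unit object $1$ with automorphism group $C_2$, an absorbing object $0$, and no other non-identity maps. Then $(h_0\otimes X)(0)=X(0)\amalg X(1)/C_2$, which does not preserve weak equivalences.

**Proposition 5.** *The set $I$ and the class $W$ define a left proper combinatorial monoidal model structure on $\mathcal N$. It has generating trivial cofibrations with cofibrant domains. The categories $N_\Delta$ and $E$ are simplicial.*

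*Proof.* We use Lurie's form of Smith's theorem [HTT, A.2.6.13; A.2.6.15 in later versions]. A locally presentable category has a left proper combinatorial model structure given by $I$ and $W$, provided that:

1. $W$ contains the isomorphisms, satisfies two-out-of-three, is closed under filtered colimits, and is generated under them by a set;
2. $W$ is stable under pushout along pushouts of maps in $I$;
3. every map with the right lifting property against $I$ lies in $W$.

By $(*)$, $\Lambda$ is an accessible functor. So $W$ is an accessible, accessibly embedded subcategory of the arrow category [HTT, 5.4.6.6]. Together with $(*)$, this gives conditions 1 and 2.

For condition 3, let $f$ have the right lifting property against $I$. In $E$ it is an objectwise trivial fibration. In $N_\Delta$ it is a trivial fibration at each positive word, so Lemma 3 applies.

In $N$, the map $f(d)$ lifts against all monomorphisms when $d$ is positive. Choose $k\in K(d)$ and fix the degrees in all other directions. The resulting map of simplicial sets is a trivial Kan fibration. By the realization lemma, $\operatorname{diag}f(d)$ is a weak equivalence, and Lemma 3 applies again.

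A combinatorial model category whose generating cofibrations have cofibrant domains also has generating trivial cofibrations with cofibrant domains [B, Corollaries 2.7–2.8].

Let $j$ be such a generator, and let $i\colon Y\to Y'$ be a cofibration. By Lemma 4, both $j\otimes Y$ and $j\otimes Y'$ are monomorphisms in $W$. Stability under pushout and two-out-of-three give $j\,\square\,i\in W$. Likewise $i\,\square\,j\in W$. With Lemma 4(a), this proves the pushout-product axiom.

The unit is $F_\emptyset(*)$. Lemma 4(b) applies to it and to its cofibrant replacement. So $q\otimes X$ and $X\otimes q$ lie in $W$ for every $X$.

In $N_\Delta$ and $E$, tensor with a simplicial set $U$ objectwise. Then
$$U\times X\cong(U\times\mathbf 1)\otimes X\cong X\otimes(U\times\mathbf 1).$$
The pushout-product of a monomorphism of simplicial sets with a map in $I$ is a cofibration. Moreover, $\Lambda(U\times X)$ is the tensor of $\Lambda X$ with the space $U$. The acyclic cases of the simplicial axiom follow by the pushout argument just given. ∎

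**Proposition 6.** *In all three cases $\Lambda$ induces an equivalence $\mathcal N_\infty\simeq\mathcal C$. The functors $\delta\colon N\to N_\Delta$ and $\pi_!\colon N_\Delta\to E$ are monoidal Quillen equivalences.*

*Proof.* The functor $N_\Delta\to P(\mathcal D)$ is a localization [HA, 1.3.4.25], and every arrow of its target lifts up to equivalence. The functor $G_!$ is a localization by density. Hence their composite is the localization at $W$. The same argument applies to $E$.

The right adjoint of $\delta\colon N\to N_\Delta$ is
$$(\delta_*Y)(d,n)=\mathrm{sSet}\Big(\prod_k\Delta^{n_k},\,Y(d)\Big).$$
Let $d$ be positive and choose $k_0\in K(d)$. Projection to the factor $k_0$ defines a section of the counit $(\delta\delta_*Y)(d)\to Y(d)$. This section is the diagonal of a multisimplicial map which, for fixed degrees in the other directions, is
$$Y(d)\longrightarrow Y(d)^{\prod_{k\ne k_0}\Delta^{n_k}}.$$
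That map is a simplicial homotopy equivalence. So the counit is a weak equivalence at each positive word, and it lies in $W$ by Lemma 3.

Since $\delta$ preserves and reflects $W$, it follows that $\delta_*$ preserves $W$. The triangle identity then shows that the unit lies in $W$. Hence $\delta$ induces an equivalence of localizations. It preserves cofibrations and all weak equivalences, so it is a monoidal Quillen equivalence.

The left Kan extension $\pi_!$ is strong monoidal and sends $I$ to monomorphisms. On projectively cofibrant objects it computes the homotopy left Kan extension. As $G=G|_{\mathcal D_0}\circ\pi$, we get $\Lambda\pi_!\simeq\Lambda$ on cofibrant objects. Thus $\pi_!$ preserves the generating trivial cofibrations of Proposition 5 and is a Quillen equivalence. It sends the cofibrant replacement $h_\circ\to\mathbf 1$ to an isomorphism. ∎

## 5. Admissibility and rectification

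In this section we are in the symmetric case, and $\mathcal N$ is $N$ or $N_\Delta$.

**Lemma 7.** *Let $Z$ be cofibrant and let $Y$ be any object with a $\Sigma_n$-action. The diagonal action on $\delta(Y\otimes Z^{\otimes n})(e)$ is free for every word $e$.*

*Proof.* Fix a simplicial degree $p$. After applying $\delta$, attaching a cell in $I$ adds in degree $p$ a coproduct of representables on positive words. So $(\delta Z)_p$ is a retract of some $V=\coprod_\alpha h_{d_\alpha}$ with every $d_\alpha$ positive.

The product in $N_\Delta$ is formed degreewise. We therefore have an equivariant map
$$\delta(Y\otimes Z^{\otimes n})_p\longrightarrow(\delta Y)_p\otimes V^{\otimes n}=\coprod_{\alpha_1,\dots,\alpha_n}(\delta Y)_p\otimes h_{d_{\alpha_1}\cdots d_{\alpha_n}}.$$
By (3), an element of the target at $e$ determines an injection $\coprod_iK(d_{\alpha_i})\to K(e)$. It thus determines an ordered $n$-tuple of disjoint nonempty subsets of $K(e)$. This assignment is equivariant, and $\Sigma_n$ acts freely on such tuples. A $\Sigma_n$-set that maps to a free one is free. ∎

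**Lemma 8.** *Let $i\colon Z\to Z'$ be a cofibration between cofibrant objects, let $n\ge1$, and let $Y$ be a $\Sigma_n$-object.*

(a) *The map $Y\otimes_{\Sigma_n}i^{\square n}$ is a monomorphism. It lies in $W$ if $i$ does.*

(b) *Its source and target, as functors of $Y$, send equivariant maps in $W$ to maps in $W$.*

*Proof.* The map $i^{\square n}$ is a cofibration between cofibrant objects, and it is trivial if $i$ is. By Lemma 4(a), $Y\otimes i^{\square n}$ is a monomorphism. Hence so is the induced map on orbits.

Let $V$ be the source or the target of $i^{\square n}$. Then $Y\otimes V$ embeds equivariantly in $Y\otimes Z'^{\otimes n}$. Lemma 7 and $(*)$ give
$$\Lambda(Y\otimes_{\Sigma_n}V)\simeq\Lambda(Y\otimes V)_{h\Sigma_n}.$$
Homotopy orbits preserve underlying equivalences, so the remaining claims follow from Lemma 4(b). ∎

We recall the standard filtration of enveloping operads; see [PS1, Proposition 5.7] and [WY, Propositions 4.3.17 and 5.3.2].

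An algebra $A$ over a colored operad $O$ has an enveloping operad $O_A$, natural in $(O,A)$. Its nullary part is $A$. It equals $O$ when $A$ is initial, and it commutes with filtered colimits in $A$.

Suppose $A\to B$ is a pushout of the free algebra map on a morphism $i$ placed in one color $w$. Then each map $O_A(\vec c;c')\to O_B(\vec c;c')$ is the composite of a sequence whose $n$th map, for $n\ge1$, is a pushout of
$$O_A(\vec c,w^n;c')\otimes_{\Sigma_n}i^{\square n}.\tag{5}$$
This filtration is natural in the operad.

**Proposition 9.** *The categories $N$ and $N_\Delta$ are admissible and have rectification.*

*Proof.* The category of $O$-algebras is locally presentable, and its forgetful functor preserves filtered colimits. By the transfer theorem [Hi, 11.3.2], it suffices to check that transfinite composites of pushouts of free maps on generating trivial cofibrations lie in $W$.

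Choose these generators with cofibrant domains. By Lemma 8(a), the maps (5) are then monomorphisms in $W$. Such maps are closed under pushout and transfinite composition. Taking $\vec c$ empty proves admissibility.

Now let $f\colon O\to O'$ be an entrywise weak equivalence, and let $A$ be an $O$-algebra built from cells in $I$. Then $f_!A$ is built from the corresponding free $O'$-cells. We claim that $O_A\to O'_{f_!A}$ is an entrywise weak equivalence.

We use induction on the cells. The initial case is the hypothesis on $f$. At a successor step, compare the two filtrations (5). Lemma 8 and the gluing lemma give a weak equivalence at every finite stage, and hence on the colimit. Limit steps follow from closure of $W$ under filtered colimits.

On nullary parts, the claim says that $A\to f^*f_!A$ is a weak equivalence. This passes to retracts, so it holds for all cofibrant $A$. Since $f^*$ preserves fibrations and preserves and reflects weak equivalences, $f_!\dashv f^*$ is a Quillen equivalence. ∎

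## 6. Realization

**Proposition 10.** *Let $M$ be a monoidal model category and let $p\colon\mathcal A\to M^\flat$ be strong monoidal. Let $\Phi\colon\mathcal C\to M_\infty$ preserve colimits, and suppose $\Phi g\simeq\gamma p$. Then there is a monoidal left Quillen functor $R\colon N\to M$ with the following properties.*

* *$Rh_d\cong p\tau(d)$, monoidally in $d\in\mathcal D_0$.*
* *There is a natural map $\theta\colon\Phi\Lambda\to\gamma R$ that is an equivalence on cofibrant objects and on representables.*

*Proof.* **Construction.** Choose a Reedy cofibrant replacement $\Gamma^\bullet\to\mathbf 1$ of the constant cosimplicial object. Define $r(d,n)$ by replacing each object letter $a$ of $d$ by $p(a)$ and each blank $k$ by $\Gamma^{n_k}$, and tensoring in the given order.

A morphism $(e,m)\to(d,n)$ acts in three steps:

1. Apply the augmentation to each blank outside the image of $u$.
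2. Apply the given cosimplicial operators to the other blanks.
3. Apply $p$ to the maps $\bigotimes_{\varphi(s)=t}e_s\to d_t$.

In the symmetric case, permute the factors as required. In the planar case no permutation is needed: by (2), after step 1 the fibers of $\varphi$ and the remaining blanks form consecutive blocks in the order of $d$.

The augmentation commutes with cosimplicial operators. By monoidal coherence, $r\colon\mathcal S\to M$ is therefore a strong monoidal functor. Let $R\colon N\to M$ be its colimit-preserving extension. It is strong monoidal and has right adjoint $X\mapsto M(r(-),X)$.

**Cofibrations.** The image under $R$ of $F_d(\partial\Delta[n]\to\Delta[n])$ is an iterated pushout-product. Its factors are the latching maps of $\Gamma^\bullet$ for the blanks, and the maps $\varnothing\to p(a)$ for the object letters. Factors with $p(a)\cong\mathbf 1$ may be omitted. All other factors are cofibrations, and at least one remains when $d$ is positive. So $R$ preserves cofibrations.

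**The map $\theta$.** Let $\iota\colon N\to P(\mathcal S)$ be the inclusion of discrete presheaves. The ∞-categorical left Kan extension of $\gamma r$ along $h\colon\mathcal S\to N$ is $(\gamma r)_!\iota$. Its counit
$$(\gamma r)_!\iota\longrightarrow\gamma R$$
is an equivalence on representables. We identify its source with $\Phi\Lambda$.

Let $\rho\colon\mathcal S\to\mathcal D$ be the projection. The augmentations give a natural weak equivalence $r\to p\tau\rho$ in $M^\flat$. Hence $(\gamma r)_!\simeq\Phi G_!\rho_!$.

Let $j\colon\mathcal D\times\Delta\to\mathcal S$ give all blanks the same degree, so that $\rho j$ is the projection $\mathrm{pr}$. The counit of $j_!\dashv j^*$ gives a map $\mathrm{pr}_!j^*\to\rho_!$ of colimit-preserving functors $P(\mathcal S)\to P(\mathcal D)$. On the representable $(d,n)$ it is the projection
$$y(d)\times\Big|\prod_k\Delta^{n_k}\Big|\longrightarrow y(d),$$
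which is an equivalence. Therefore $\rho_!\iota X\simeq\mathrm{pr}_!j^*\iota X\simeq\widetilde X$, naturally in $X$. This gives $(\gamma r)_!\iota\simeq\Phi\Lambda$ and defines $\theta$.

**Cofibrant objects.** Consider the cofibrant $X$ for which $\theta_X$ is an equivalence. This class is closed under retracts, coproducts, pushouts along cofibrations, and colimits of sequences of cofibrations. This follows from $(*)$ and Section 2, since $R$ preserves colimits and cofibrations.

For positive $d$, the class contains the representables $F_d\Delta[n]$. It contains $F_d\partial\Delta[n]$ by induction on $\sum_kn_k$, because the boundary is built from cells of smaller total degree. The domains of $I$ are finitely presentable, so the small object argument has length $\omega$. The class therefore contains every cofibrant object.

**Conclusion.** It follows that $R$ preserves weak equivalences between cofibrant objects. By Proposition 5 it preserves a set of generating trivial cofibrations, so it is left Quillen. Finally, it sends the cofibrant replacement $h_{(\circ,0)}\to\mathbf 1$ to the weak equivalence $\Gamma^0\to\mathbf 1$. ∎

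**Proof of Theorems A and B.** Suppose that $\mathcal C=M_\infty$ is presentable. Apply Lemma 1 to $\gamma\colon M^\flat\to\mathcal C$. It gives a small full monoidal subcategory $\mathcal A$ on which $g=\gamma$ is dense.

Form $N,N_\Delta,E$ from these data. Apply Proposition 10 with $p$ the inclusion and $\Phi$ the identity. Then $\mathbb LR\simeq\Lambda$ is an equivalence by Proposition 6, so $R$ is a monoidal Quillen equivalence.

Proposition 6 supplies the other arrows in (1). The stated properties follow from Lemma 4 and Proposition 5, and in the symmetric case from Proposition 9.

For the last assertion of Theorem B, every object of $E$ is cofibrant. So $X\otimes j\otimes Y$ is a trivial cofibration whenever $j$ is, and $E$ satisfies the non-symmetric monoid axiom. Muro's theorem [M, Theorem 1.2] gives transferred model structures for all non-symmetric simplicial operads in a combinatorial simplicial monoidal model category with cofibrant unit that satisfies this axiom. ∎

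## 7. Spans

We use three further results.

(i) For each $n$, the category $w\operatorname{Fun}([n],M^c)$ of diagrams and objectwise weak equivalences has classifying space $\operatorname{Map}([n],M_\infty)$, via $\gamma$ [C, §7.6].

(ii) The localization of a relative ∞-category $(\mathcal P,w)$ is naturally the ∞-category associated with the simplicial space $[n]\mapsto|w\operatorname{Fun}([n],\mathcal P)|$ [MG].

(iii) Every small symmetric monoidal ∞-category is a symmetric monoidal localization of a small ordinary symmetric monoidal category [A1].

The next lemma is a version of the known stability of such localizations under base change; compare [A2, Appendix C].

**Lemma 11.** *For any functor $\mathcal X\to M_\infty$, the projection $\mathcal P=\mathcal X\times_{M_\infty}M^\flat\to\mathcal X$ is a localization. Every arrow of $\mathcal X$ lifts to $\mathcal P$ up to equivalence.*

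*Proof.* The natural weak equivalence $Q\otimes X\to X$ shows that (i) also holds for $M^\flat$. Let $w$ be the class of maps of $\mathcal P$ inverted in $\mathcal X$. Then
$$w\operatorname{Fun}([n],\mathcal P)\simeq\operatorname{Map}([n],\mathcal X)\times_{\operatorname{Map}([n],M_\infty)}w\operatorname{Fun}([n],M^\flat).$$
The classifying space of an ∞-category over an ∞-groupoid is computed fiberwise. It therefore commutes with base change along maps of ∞-groupoids. Hence
$$|w\operatorname{Fun}([n],\mathcal P)|\simeq\operatorname{Map}([n],\mathcal X).$$
Now (ii) proves the first claim, and the case $n=1$ proves the second. ∎

**Proof of Theorem C.** Put $\mathcal C=M_\infty$. Form the pullback of symmetric monoidal ∞-categories
$$\mathcal P=M^\flat\times_{M'_\infty}M'^\flat$$
along $\Phi\gamma$ and $\gamma'$. It is locally small. By both parts of Lemma 11, the composite $\mathcal P\to M^\flat\to\mathcal C$ is a localization.

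Lemma 1 gives a small full monoidal subcategory $\mathcal P_0$ on which this composite is dense. By (iii), choose a symmetric monoidal localization $\mathcal A\to\mathcal P_0$ with $\mathcal A$ a small ordinary category.

The two projections give strong symmetric monoidal functors $p\colon\mathcal A\to M^\flat$ and $p'\colon\mathcal A\to M'^\flat$. The functor $g=\gamma p$ is dense, and $\Phi g\simeq\gamma'p'$ as symmetric monoidal functors.

Build $N$ from $g$. Applying Proposition 10 twice gives $R$ and $R'$ with $\mathbb LR\simeq\Lambda$ and $\mathbb LR'\simeq\Phi\Lambda$. It remains to compare the monoidal structures.

Let $N^\sharp\subset N$ consist of the cofibrant objects and the objects isomorphic to $h_d$ for some $d\in\mathcal D_0$. By (3) and Lemma 4, it is closed under $\otimes$, and $\otimes$ preserves its weak equivalences. Tensoring with a cofibrant replacement of the unit shows that $N^\flat\subset N^\sharp$ induces an equivalence of symmetric monoidal localizations.

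By Proposition 10, $R$ and $R'$ map $N^\sharp$ into $M^\flat$ and $M'^\flat$, preserving weak equivalences. So the Yoneda embedding gives a symmetric monoidal functor $\eta\colon\mathcal D_0\to N_\infty$, with symmetric monoidal equivalences
$$\mathbb LR'\,\eta\simeq\gamma'p'\tau\simeq\Phi\gamma p\tau\simeq\Phi\,\mathbb LR\,\eta.$$
By the universal property of Day convolution [HA, 4.8.1.10], these extend to a symmetric monoidal equivalence $\mathbb LR'\,\eta_!\simeq\Phi\,\mathbb LR\,\eta_!$ on $P(\mathcal D_0)$.

Under $N_\infty\simeq\mathcal C$, the functor $\eta_!$ is $(G|_{\mathcal D_0})_!$, which is a localization. Restriction along it is therefore fully faithful on symmetric monoidal functors [HA, 4.1.7.4]. Hence $\mathbb LR'\simeq\Phi\,\mathbb LR$ as symmetric monoidal functors. ∎

**Proof of Corollary D.** The ∞-category $M_\infty$ is stable, cocomplete and locally small, and it has a compact generator. It is therefore presentable [HA, 1.4.4.2].

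By [HA, 7.1.2.7], a stable presentably symmetric monoidal ∞-category whose unit is a compact generator is symmetric monoidally equivalent to modules over the $E_\infty$-ring $\operatorname{End}(\mathbf 1)$. Represent this ring by a commutative symmetric ring spectrum $A$. The stable model category $A\text{-}\mathrm{Mod}$ presents its symmetric monoidal ∞-category of modules. Now apply Theorem C. ∎

## 8. Sharpness

**Proposition 12.**

(a) *No admissible model of the symmetric monoidal ∞-category of spectra has cofibrant unit. In particular, symmetric spectra with the usual stable model structure admit no monoidal left Quillen equivalence to an admissible category.*

(b) *There is no symmetric monoidal left Quillen functor from a simplicial symmetric monoidal model category to $\mathrm{Ch}(\mathbb F_2)$.*

*Proof.* (a) This is Lewis's argument [L], written without an enrichment. Suppose that such a model exists. Let $A_\bullet$ be a Reedy fibrant replacement of the constant simplicial commutative monoid $\mathbf 1$. Its underlying simplicial object is a simplicial resolution of $\mathbf 1$.

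Since $\mathbf 1$ is cofibrant, the simplicial commutative monoid $\operatorname{Hom}(\mathbf 1,A_\bullet)$ has the homotopy type of $\Omega^\infty\mathbb S$. By Moore's theorem, its identity component is a product of Eilenberg–Mac Lane spaces. So composition with the Hopf map is zero as a map $\pi_2\to\pi_3$. This contradicts $\eta^3\ne0$ in the stable stems.

The last assertion follows because a monoidal left Quillen functor preserves cofibrancy of the unit.

(b) Let $F$ be such a functor, and put $H=FT\colon\mathrm{sSet}\to\mathrm{Ch}(\mathbb F_2)$. The functor $H(-)\otimes FQ$ is left Quillen. Since $FQ$ is quasi-isomorphic to $\mathbb F_2$, it has $\mathbb F_2$ as a retract. So $H$ is left Quillen, and it is strong symmetric monoidal.

The diagonal makes $H(\Delta^1)$ a cocommutative differential graded coalgebra. Its two vertices give group-like cycles $x_0,x_1$. They are linearly independent, because $H$ preserves cofibrations. They are homologous, because $H(\Delta^1)\to H(\Delta^0)$ is a quasi-isomorphism.

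In the dual commutative algebra, choose $b$ of degree zero with $b(x_0)=0$ and $b(x_1)=1$. Then $d(b^2)=2b\,db=0$. So $b^2$ is a cocycle taking different values on homologous cycles, a contradiction. ∎

By (a), the direction of $R$ in Theorem A is forced in general, and $E$ cannot also be required to be admissible. By (a) and (b), the span $M\leftarrow N\to N_\Delta$ cannot in general be replaced by one arrow from, or by one arrow to, a simplicial admissible category.
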